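\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\P{{\mathbb{P}}}
\def\F{{\mathbb{F}}}
\def\D{{\mathbb{D}}}
\def\O{{\mathcal{O}}}
\def\R{{\mathcal{R}}}
\def\G{{\mathcal{G}}}
\def\E{{\mathcal{E}}}
\def\CC{{\mathcal{C}}}
\def\LL{{\mathcal{L}}}
\def\W{{\mathcal{W}}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fc{{\mathfrak{c}}}
\def\fp{{\mathfrak{p}}}
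\def\fq{{\mathfrak{q}}}
\def\wS{{\widetilde{S}}}

\begin{document}
\title{Obstruction spaces of large surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal surface of general type $S$ without curves of small canonical degree satisfies $h^2(S,T_S)\geq(2-\epsilon)\chi(\O_S)$. The constant $2$ is optimal. It follows that, among surfaces of Picard number one, Max Noether's formula $h^1(T_S)=10\chi-2K^2$ holds for only finitely many pairs $(K^2,\chi)$, and that only finitely many pairs can be reached by smoothing a surface with no local-to-global obstructions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The constructions of \cite{LP07,PPS09}, and Urz\'ua's study of the boundary of the moduli space near them \cite{Urz}, start from a surface $W$ with Wahl singularities and $H^2(W,T_W)=0$. This vanishing globalizes all local deformations, and it gives the moduli space the dimension $10\chi-2K^2$. As is pointed out in \cite{Urz}, the techniques are not tied to $p_g=0$. This paper asks how large the invariants can be.

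For a smooth minimal surface of general type $S$ the question is classical. Riemann--Roch gives
$$h^1(T_S)=10\chi(\O_S)-2K_S^2+h^2(T_S),$$
so $h^2(T_S)=h^0(\Omega^1_S\otimes K_S)$ is the error in Max Noether's count of moduli; cf.\ \cite{Kod65}. Upper bounds for the number of moduli are given in \cite{Cat84,GP}. The only general lower bound for $h^2(T_S)$ that we know for regular surfaces is $2K_S^2-10\chi(\O_S)$, which says nothing in the range $K^2\leq 5\chi$ where the vanishing can occur.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is a number $t_0$ with the following property. Let $S$ be a minimal surface of general type such that $K_S\cdot C\geq t_0$ for all curves $C\subset S$. Then
$$h^2(S,T_S)\geq(2-\epsilon)\,\chi(\O_S).$$
Equivalently, $h^1(S,T_S)\geq c_2(S)-K_S^2-\epsilon\,\chi(\O_S)$.
\end{theorem}

By a Lee--Park surface we mean a normal projective surface $W$ with only Wahl singularities, $K_W$ nef and big, and $H^2(W,T_W)=0$.

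\begin{corollary}\label{cor}
\begin{enumerate}
\item For each $\epsilon>0$, the inequality of Theorem \ref{main} holds for all surfaces of general type of Picard number one outside a bounded family. In particular, those with $H^2(T_S)=0$ form a bounded family.
\item There is an absolute constant $t_1$ such that, for every Lee--Park surface, the very general fiber of any $\Q$-Gorenstein smoothing contains a curve of canonical degree less than $t_1$.
\item Only finitely many pairs $(K^2,\chi)$ are attained by Lee--Park surfaces having a $\Q$-Gorenstein smoothing whose very general fiber has Picard number one.
\end{enumerate}
\end{corollary}

The constant $2$ cannot be improved, and the inequality is false without a hypothesis on curves (\S\ref{ex}). We have not been able to decide whether \emph{all} surfaces of general type with $H^2(T_S)=0$ form a bounded family. The case left open is that of surfaces with curves of bounded degree which survive in every deformation. Our proof gives no value for $t_0$.

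The idea is the following. Sections of $2K\boxtimes 2K$ which vanish to high order along the diagonal of $S\times S$ force $K^2-c_2$ to be almost nonnegative, unless their base locus contains a correspondence with a big fixed divisor. We prove that such a correspondence comes from a rational map $S\dashrightarrow T$ of bounded degree. We then take $T$ as small as possible, and apply Riemann--Roch to the subsheaf of $\Omega^1_S\otimes K_S$ defined by $\Omega^1_T$.

In \S\ref{prel} we set up notation and collect the facts that we need. The finiteness theorem for correspondences is proved in \S\ref{corr}, and the base locus is analyzed in \S\ref{jets}. The proof of Theorem \ref{main} splits according to the least relative volume $v$ of a quotient of $S$; the two cases are \S\ref{v0} and \S\ref{v1}. The corollary and the examples are in \S\ref{ex}.

Positivity along the diagonal was obtained from local positivity, for abelian varieties, in \cite{HT11,LPP11}. The inequality $K^2\geq c_2$, that is $K^2\geq6\chi$, was conjectured by Reid for surfaces with birational Albanese map, and is proved for them in \cite{Sev}. Finiteness questions for correspondences on curves are studied in \cite{Kri,Bel}. The use of supermodularity in \S\ref{corr} was suggested by Hamidoune's isoperimetric method \cite{Ham96}.

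We work over $\C$. We write $\Omega$ for $\Omega^1$, and $I^{(k)}$ for symbolic powers. Pull-backs of divisors are often left implicit.

\section{Preliminaries}\label{prel}

\subsection{Sequences of surfaces}

Let $S_i$ be minimal surfaces of general type with $t_i:=\min_C K_{S_i}\cdot C\to\infty$, and fix a nonprincipal ultrafilter on the indices. It suffices to prove that the limit of $h^2(T_{S_i})/\chi(\O_{S_i})$ along the ultrafilter is at least $2$.

From now on all objects depend on $i$, which we omit, and statements are meant for almost all $i$. Put
$$K=K_S,\quad d=K^2,\quad \chi=\chi(\O_S),\quad L=2K,\quad V=H^0(S,L).$$
Then $K$ is ample, $d\leq 9\chi$, and $5d\geq t\to\infty$. The words \emph{constant} and \emph{bounded}, and the symbols $O(d)$ and $o(d)$, refer to $i$. Later an integer $N$ will tend to infinity on each single surface. We use the word \emph{fixed}, and the symbol $O_S$, for objects and bounds which may depend on the surface but not on $N$.

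\begin{lemma}\label{sep}
Let $b$ be a constant. For all $N\geq1$ and any set of at most $b$ points $p$, the map $H^0(L^N)\to\bigoplus_p L^N\otimes\O/\mathfrak m_p^{bN}$ is onto. This remains true over any algebraically closed extension of $\C$.
\end{lemma}

\begin{proof}
By \cite{BS91}, if $K^2\geq4m+5$ then $2K$ is $m$-very ample, unless some effective divisor has canonical degree less than $2m+2$. So $L$ is $m$-very ample for every constant $m$, and this survives field extension. Thus $V$ contains sections with any prescribed leading monomial of degree $\leq b$ at one of the points, which vanish to order $>b$ at the others. Take products of $N$ of them.
\end{proof}

We will often use the Hodge index theorem in the following form. If $A$ is nef with $A^2>0$ and $\|D\|_A^2:=2(A\cdot D)^2/A^2-D^2$, then
\begin{equation}\label{hodge}
|D\cdot D'|\leq\|D\|_A\|D'\|_A .
\end{equation}
In particular $D\cdot D'\leq 2(A\cdot D)(A\cdot D')/A^2$ if $D,D'$ are nef.

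\subsection{Generic points and correspondences}

Let $\F$ be an algebraic closure of $\C(S)$. A \emph{generic point} is a $\C$-embedding $\C(S)\to\F$. The group $\Aut(\F/\C)$ permutes generic points transitively, and we let $x$ denote the given inclusion. Finitely many generic points $y$ can be viewed as dominant morphisms $y\colon X\to S$ from one smooth projective surface with $\C(X)\subset\F$. We blow up $X$ whenever convenient. Write $K_y=y^*K$ and $L_y=y^*L$.

Intersection numbers and volumes on $X$ are divided by $\deg x$, so that they do not depend on $X$. Put $|y|=K_y^2/d$. An automorphism of $\F$ multiplies all these numbers by a common factor.

\begin{definition}
A \emph{correspondence} is a finite union $A\subset S\times S$ of irreducible surfaces which dominate both factors. Put $A(y)=\{z:(y,z)\in A\}$. We call $A$ \emph{bounded} if $A(x)$ has bounded cardinality and $K_x\cdot K_y=O(d)$ for all $y\in A(x)$.
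\end{definition}

By the Hodge index theorem, the second projection then has bounded degree too, and $|y|$ and $|y|^{-1}$ are bounded. By (\ref{hodge}), transposes and composites of bounded correspondences are bounded. All our surfaces $X$ will have bounded degree over $S$.

For distinct morphisms $y,z\colon X\to S$, the \emph{contact divisor} $\sigma(y,z)$ is the inverse image of the diagonal, made Cartier by blowing up $X$. Since $L$ is very ample, $L_y+L_z-\sigma(y,z)$ is nef.

\begin{lemma}\label{roth}
For every constant $k$ there is a constant $c$ such that $L_z-k\sigma(y,z)+cK_y$ is linearly equivalent to an effective divisor, for all $y\neq z$.
\end{lemma}

\begin{proof}
Let $\R$ be the kernel of the surjection from $V\otimes\O_S$ to the bundle of $(k-1)$-jets of $L$. Then $\det\R=-cK$, and $\R(cK)$ is an exterior power of $\R^*$, so it is globally generated. Evaluation at $z$ maps $y^*\R$ to $L_z(-k\sigma(y,z))$, and this map is nonzero by Lemma \ref{sep}.
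\end{proof}

The next two lemmas say that blow-ups cost only $o(d)$.

\begin{lemma}\label{negl}
Let $\widetilde Y\to Y$ be any birational morphism of smooth projective surfaces. Let $y\colon X\to S$ and $f\colon X\to\widetilde Y$ be generically finite of bounded degree. Suppose that $Y$ has a nef divisor $A$ with $d=O(A^2)$ and $K_y\cdot f^*A=O(d)$. Then
$$\Lambda\cdot y_*f^*K_{\widetilde Y/Y}=o(d)$$
for every nef $\Lambda$ on $S$ with $K\cdot\Lambda=O(d)$.

In particular, $K_y\cdot w^*K_{\wS/S}=o(d)$ for every smooth birational model $\wS\to S$, whenever $(y,w)$ lies on a bounded correspondence.
\end{lemma}

\begin{proof}
Write $K_{\widetilde Y/Y}=\sum E_p$, where the $E_p$ are the total transforms of the exceptional curves. Put $m_p(\Lambda)=\Lambda\cdot y_*f^*E_p$. The class $f_*y^*\Lambda$ is nef. If $M$ is its push-forward to $Y$, then
$$\sum m_p(\Lambda)^2\leq M^2\leq (A\cdot M)^2/A^2=O(d)$$
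by (\ref{hodge}). If $y_*f^*E_p\neq0$ then $m_p(K)\geq t$, so this happens for $O(d/t^2)=o(d)$ indices $p$. Now use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{desc}
Let $S'\to S$ be a smooth birational model to which the distinct generic points $y_1,\dots,y_m$ lift. Let $O$ be the local ring of a curve $\nu\subset X$, with uniformizer $\varpi$, and put $b=\sum\ord_\nu y_j^*K_{S'/S}$. Let $Y'\subset S'_O$ be the closure of the union of the first infinitesimal neighborhoods of the $y_j$, and let $Y$ be its image in $S_O$. Then $\varpi^{9mb}\O_{Y'}\subset\O_Y$.
\end{lemma}

\begin{proof}
It is enough to treat the blow-up of one point $p$, and the part of $Y$ supported over $p$. For general coordinates $u_1,u_2$ at $p$ we have $\O_{Y'}=\O_Y[u_2/u_1]$. Both rings are free $O$-modules of rank at most $3m$. By Cayley--Hamilton, $u_1^{3m}\O_{Y'}\subset\O_Y$, and $u_1$ divides its norm in $\O_Y$. That norm has order $3b$.
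\end{proof}

\subsection{Bounded quotients}\label{quot}

A dominant rational map $\pi\colon S\dashrightarrow T$ to a surface, of degree $a$, defines a correspondence $\Delta_T$, where $\Delta_T(x)$ consists of the $a$ generic points $w$ with $\pi w=\pi x$. They all have $|w|=1$. Every correspondence which is an equivalence relation arises in this way: take symmetric functions on the classes. We call $T$ a \emph{bounded quotient} if $\Delta_T$ is bounded.

Let $T$ be a bounded quotient. The norms of the sections of $L$ generate $\sum_{w\in\Delta_T(x)}L_w$. Let $\overline T$ be the normalization in $\C(T)$ of the image of the resulting morphism. It has an ample divisor $H_T$ whose pull-back to $X$ is $\sum L_w$, and $H_T^2=O(d)$. Let $T'\to\overline T$ be the minimal resolution.

No curve of $S$ is contracted in $\overline T$. Every curve of $\overline T$ is the image of a curve of $S$, and so has $H_T$-degree at least $t/a$. If $e_C$ is the ramification index of $\pi$ along $C\subset S$, put $R=\sum(e_C-1)C$. The push-forward of $\pi^*K_{T'}$ to $S$ is $K-R$.

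At a general point of $C$ the map has the form $(u_1,u_2)\mapsto(u_1,u_2^{e_C})$. Hence
\begin{equation}\label{hur}
x_*\sum_{w\in\Delta_T(x),\,w\neq x}\sigma(x,w)=(\deg x)\,R .
\end{equation}
Pushing forward the nef divisors $L_x+L_w-\sigma(x,w)$, we obtain a nef class $\Lambda$ on $S$ such that
\begin{equation}\label{lambda}
K\cdot\Lambda=O(d)\quad\text{and}\quad\Lambda-R\text{ is nef.}
\end{equation}

\begin{lemma}\label{T}
\begin{enumerate}
\item $K_{T'}+\frac{3a}{t}H_T$ is nef.
\item For $m\gg0$ and general $\Gamma\in|mH_T|$, we have $\mu_{\min}(\Omega_{T'}|_\Gamma)\geq-m\cdot o(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the cone theorem, since $K_{T'}$ is nef over $\overline T$.

For (2) we use Miyaoka's theorem \cite{SB92}: if a rank one subsheaf of the tangent sheaf of $\overline T$ has $H_T$-degree $e>0$, then $\overline T$ is covered by rational curves of degree at most $4H_T^2/e$. So $e\leq4aH_T^2/t=o(d)$. The degree of the tangent sheaf itself is at most $o(d)$ by (1). Now apply the Mehta--Ramanathan--Flenner restriction theorem \cite{Fl84}.
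\end{proof}

\section{Correspondences with a big fixed divisor}\label{corr}

\subsection{Collisions}

Let $A$ be a finite set of generic points. For a curve $\gamma\subset X\times S$, let $\delta_\gamma(A)$ be the length at $\gamma$ of the cokernel of
$$\O_{X\times S}\longrightarrow\bigoplus_{y\in A}\O_{\text{graph of }y}.$$
Put $D(A)=\sum_\gamma\delta_\gamma(A)\,(K\cdot\gamma)$, where $K$ comes from the second factor and we divide by $\deg x$ as usual. If $\gamma$ lies on the graph of $y$ over the curve $\nu\subset X$, then $K\cdot\gamma=K_y\cdot\nu$. So $D(A)$ does not depend on $X$.

\begin{lemma}\label{super}
Let $\sum c_\nu\nu$ be an effective divisor on $X$, possibly zero. Suppose that, over the local ring of each $\nu$, the closures of $A$ and $A'$ agree modulo $\varpi^{c_\nu}$. Then
$$D(A\cup A')+D(A\cap A')-D(A)-D(A')\ \geq\sum_{y\in A\setminus A'}K_y\cdot\sum c_\nu\nu .$$
\end{lemma}

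\begin{proof}
Work in the local ring $\O$ of a curve $\gamma$ over $\nu$, and discard the graphs which do not contain $\gamma$. The sequence
$$0\to\O/I_{A\cup A'}\to\O/I_A\oplus\O/I_{A'}\to\O/(I_A+I_{A'})\to0$$
shows that $\delta_\gamma(A\cup A')+\delta_\gamma(A\cap A')-\delta_\gamma(A)-\delta_\gamma(A')$ is the length $e$ of the $\varpi$-torsion of $\O/(I_A+I_{A'})$. This module has rank $\#(A\cap A')$. Modulo $\varpi^{c_\nu}$ it agrees with $\O/I_A$. Therefore $c_\nu\#A\leq e+c_\nu\#(A\cap A')$.
\end{proof}

The next statement plays the role of the Castelnuovo--Severi inequality. What matters is that its constant does not depend on the correspondence.

\begin{proposition}\label{CS}
If $A$ is a bounded correspondence, then $D(A(x))\leq9d\sum_{y\in A(x)}|y|$.
\end{proposition}

\begin{proof}
Choose a smooth model $\wS\to S$ such that the closure $\widetilde A\subset\wS\times S$ is finite and flat over $\wS$. Let $I$ be its ideal and $A^\nu$ its normalization. Let $K_1,K_2$ be the pull-backs of $K$ from the two factors, and similarly for $L$. On $A^\nu$ we have $K_2^2=d\sum|y|$. Taking derivatives in the second variable gives injections
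$$I^{(j)}/I^{(j+1)}\longrightarrow \Sym^jp_2^*\Omega_S\otimes\O_{A^\nu},$$
which are generically isomorphisms. Let $\ell_j$ be the $1$-cycle of the cokernel.

Let $k$ be an even constant, and let $\Gamma\in|L|$ be a general curve in the second factor. By Lemma \ref{sep}, the direct image on $\Gamma$ of $L_1\otimes\O/I^{(k)}$ is generically generated by $V$. So its degree is nonnegative. We compute this degree from the graded pieces. As the direct image of the structure sheaf of a smooth curve has degree $\leq0$, we get
\begin{equation}\label{cs1}
\sum_{j<k}K_2\cdot\ell_j\leq\frac{k^3}{6}K_2^2+k^2L_1\cdot K_2 .
\end{equation}

Now base change to $X$. Only curves $\nu$ which dominate curves of $\wS$ contribute to $D:=D(A(x))$, and there the base change is flat. Let $I_y$ be the ideal of the graph of $y$. Define $D_k$ in the same way as $D$, using the cokernel of $\O\to\bigoplus\O/I_y^k$. Comparing graded pieces gives
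\begin{equation}\label{cs2}
D_k\leq\sum_{j<k}\big(K_2\cdot\ell_j+(j+1)D\big).
\end{equation}

To bound $D_k$ from below, order the graphs through a curve $\gamma$. Let $J_y$ be the ideal of the union of those which precede $y$. The local length defining $D_k$ is the sum over $y$ of the colengths of $J_y^{(k)}+I_y^k$. Write $I_y=(u_1,u_2)$ and $J_y+I_y=(\varpi^\kappa,u_1,u_2)$. A radical ideal of codimension two on a smooth variety satisfies $J^{(k)}\subset J^{k/2}$ \cite{ELS01}. Hence $J_y^{(k)}+I_y^k\subset(\varpi^\kappa,u_1,u_2)^{k/2}$, whose colength is at least $\kappa k^3/48$. So $D_k\geq k^3D/48$. With (\ref{cs1}) and (\ref{cs2}) this gives
$$(k^3/48-k^2)D\leq k^3K_2^2/6+k^2L_1\cdot K_2 .$$
Since $L_1\cdot K_2=O(K_2^2)$, the claim follows by taking $k$ large.
\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{closure}
Let $T$ be a bounded quotient and $Z\not\subset\Delta_T$ an irreducible bounded correspondence. Let $z\in Z(x)$, and put
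$$E=\sum_{w\in\Delta_T(x),\ w'\in\Delta_T(z)}\sigma(w,w').$$
If $\vol(E)$ is not $o(d)$, then the equivalence relation generated by $\Delta_T$ and $Z$ is a bounded correspondence.
\end{theorem}

\begin{proof}
Replacing $Z$ by its transpose if necessary, we assume $\theta:=|z|\leq1$. For a finitely supported measure $\rho$ on generic points, put
$$D(\rho)=\int_0^\infty D\big(\{y:\rho(y)>s|y|\}\big)\,ds .$$
This is homogeneous of degree one. It is superadditive, because the set function $D$ is supermodular by Lemma \ref{super}; see \cite{Lov83}.

Define probability measures $\rho^j_y$ as follows. The measure $\rho^0_y$ is uniform on $\Delta_T(y)$, and $\rho_y^{j+1}$ is the average of $\frac12(\rho^j_w+\rho^j_{w'})$ over $w\in\Delta_T(y)$ and $w'\in Z(w)$. These measures depend only on the class $\Delta_T(y)$, and they are equivariant under $\Aut(\F/\C)$. So $D_j:=D(\rho^j_y)$ is independent of $y$, and $g_j:=\|\rho^j_w-\rho^j_{w'}\|_1$ is independent of $(w,w')\in Z$.

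Let $j$ be a constant. The level sets which define $D(\rho^j_x)$ have the form $A_s(x)$, for a bounded number of bounded correspondences $A_s$. Therefore $0\leq D_j\leq9d$ by Proposition \ref{CS}. We claim that there is a constant $c>0$, independent of $j$, such that
\begin{equation}\label{gain}
D_{j+1}\geq D_j+c\,d\,g_j .
\end{equation}

By equivariance, the level set of $\theta\rho^j_z$ at the level $s$ is $A_s(z)$. Choose $\wS\to S$ over which the closures of all $A_s$ are flat. If two generic points $w,w'$, as maps to $\wS$, agree modulo $\varpi^e$, then so do the closures of $A_s(w)$ and $A_s(w')$. Blowing up a point $p$ lowers the contact order of $w$ and $w'$ by at most the order of $w^*\mathfrak m_p$. So their contact divisor on $\wS$ is at least $\sigma(w,w')-w^*K_{\wS/S}$.

Now $A_s$ is constant on the classes of $\Delta_T$. Hence Lemma \ref{super} applies to $A_s(x)$ and $A_s(z)$, with a divisor
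$$\sum c_\nu\nu\ \geq\ a^{-2}E-\sum_{w\in\Delta_T(x)}w^*K_{\wS/S}.$$
Every $y\in A_s(x)$ has $|y|\leq1$, because $\theta\leq 1$. Also $K_y\cdot E\geq(|y|\,d\vol E)^{1/2}$ by the Hodge index theorem. With Lemma \ref{negl} we get $K_y\cdot\sum c_\nu\nu\geq4cd\,|y|$, where $c$ depends only on $a$ and $\lim\vol(E)/d$. Integrating over $s$ and using superadditivity,
$$D(\rho^j_x+\theta\rho^j_z)\geq(1+\theta)D_j+4cd\sum_y\big(\rho^j_x(y)-\theta\rho^j_z(y)\big)_+\geq(1+\theta)D_j+2cd\,g_j .$$
Adding $(1-\theta)\rho^j_z$ and averaging proves (\ref{gain}).

Let $\bar g_j$ be the limit of $g_j$ along the ultrafilter. By (\ref{gain}), $\sum\bar g_j<\infty$. Choose $j_0$ with $\sum_{j\geq j_0}\bar g_j<\frac12$. Let $A$ be the bounded correspondence such that $A(y)$ is the support of $\rho^{j_0}_y$. Let $M$ be a constant which bounds the number of $y$ with $A(y)\cap A(x)\neq\emptyset$. Choose $j\geq j_0$ with $M\bar g_j<\frac12$.

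Suppose that $y$ is reached from $x$ in at most $M$ steps along $\Delta_T$, $Z$ or its transpose. Since $\|\rho^{l+1}_y-\rho^l_y\|_1\leq g_l/2$ for all $l$, we get
$$\|\rho^{j_0}_x-\rho^{j_0}_y\|_1\leq Mg_j+\sum_{j_0\leq l<j}g_l<2 .$$
So $A(y)$ meets $A(x)$. Thus the ball of radius $M$ about $x$ has at most $M$ elements, and it must be the whole equivalence class of $x$. The generated relation lies in the composite of $A$ with its transpose, so it is bounded.
\end{proof}

\section{Jets along a quotient}\label{jets}

Let $T_0$ be a bounded quotient of degree $a_0$, and write $\Delta_0=\Delta_{T_0}$. Let $T$ be a bounded quotient of degree $a$ with $\Delta_T\supset\Delta_0$. Put
$$H=\frac1a\sum_{w\in\Delta_T(x)}K_w,\qquad r(T_0,T)=H\cdot\big(K_{\widetilde T_0}-K_{T'}\big),$$
where $\widetilde T_0$ is a smooth model of $T_0$ mapping to $T'$. The number $r(T_0,T)$ is the $H$-degree of the ramification of $T_0$ over $T$. The class $H$ is proportional to $H_T$, and $H\cdot K_x=H^2\geq d$.

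For a smooth model $\wS\to S$ and an ideal $\fp$ on $\wS\times S$, write
$$\R_N(\fp)=p_{1*}(\fp\otimes p_2^*L^N)\subset H^0(L^N)\otimes\O_{\wS}.$$
Let $I_0$ and $I$ be the ideals of the closures of $\Delta_0$ and $\Delta_T$ in $\wS\times S$.

\begin{proposition}\label{hom}
Given $T_0$ and a constant $k$, there are a bounded quotient $T$ with $\Delta_T\supset\Delta_0$ and a smooth model $\wS\to S$ such that
$$\limsup_{N\to\infty}\frac{\dim\Hom\big(\R_N(I_0^{(kN)}),L^{-2N}\big)}{N^4}\leq\frac{a_0k^4}{24}\cdot\frac{r(T_0,T)^2}{H^2}+o(d).$$
\end{proposition}

\begin{proof}
\emph{Step 1: the base scheme.} Let $\LL\subset V\otimes V$ be the space of sections of $L\boxtimes L$ which vanish to order $k$ along $\Delta_0$. Its codimension is at most the sum of the numbers $h^0(\Sym^jp_1^*\Omega_S\otimes L_1\otimes L_2)$, $j<k$, computed on a resolution of $\Delta_0$. Since $\Omega_S(2L)$ is globally generated, $\Omega_S=T_S(K)$ embeds in $\O(5K)^{\oplus2}$. A free and big divisor $M$ has $h^0(M)\leq M^2+2$. So $\LL$ has codimension $O(d)$.

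Let $U\subset V\otimes\C(S)$ be the span of the restrictions of $\LL$ to the generic fiber of $p_1$. If $V'\subset V$ spans a complement of $U$, then $\LL\cap(V\otimes V')=0$. As $\dim V\geq d$, the codimension of $U$ is bounded. By Lemma \ref{sep}, the base scheme of $U$ is finite of bounded length. Its closed points define irreducible surfaces $Z\subset S\times S$, which we call \emph{base components}. They dominate the first factor.

\smallskip
\emph{Step 2: the choice of $T$.} For a base component $Z\not\subset\Delta_T$, let $z\colon X\to S$ be a point of $Z$ over $x$, and put $\sigma_T(z)=\sum_{w\in\Delta_T(x)}\sigma(w,z)$. We will choose $T$ so that
\begin{equation}\label{small}
\vol\big(k\sigma_T(z)-L_z\big)=o(d)\quad\text{for all such }Z.
\end{equation}
Start with $T=T_0$, and suppose that (\ref{small}) fails for some $Z$. Then $K_x\cdot L_z\leq kK_x\cdot\sigma_T(z)$. Lemma \ref{roth}, with $2ak$ in place of $k$, gives $kK_x\cdot\sigma_T(z)\leq\frac12K_x\cdot L_z+O(d)$. So $K_x\cdot L_z=O(d)$.

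We check that $z$ is dominant. If $z$ is constant, then $K_x\cdot\sigma_T(z)=o(d)$ by Lemma \ref{negl} for the blow-up of that point. If its image is a curve $C$, then $K\cdot C=O(d/t)$, since $x$ maps the general fibers of $z$ to curves of degree at least $t$. By adjunction $\|C\|_K^2=o(d)$. As $\sigma(w,z)\leq w^*C$, (\ref{hodge}) gives $K_x\cdot\sigma_T(z)=o(d)$ again. In both cases $\vol\sigma_T(z)=o(d)$, which is a contradiction.

Thus $Z$ is a bounded correspondence, and Theorem \ref{closure} gives a new bounded quotient whose relation contains $\Delta_T$ and $Z$. After a bounded number of such replacements, (\ref{small}) holds.

\smallskip
\emph{Step 3: a filtration.} Choose $\wS$ mapping to $\overline T$, and such that the closures of $\Delta_0$, $\Delta_T$ and of the base scheme of $U$ are finite and flat over it. Let $\fa$ be the ideal of the last closure, and put
$$\fb=I_0^{(k)}\ \supset\ \fc=\fa+I^k\ \supset\ \fa .$$
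For a sheaf $\mathcal F$ on $\wS$ write $h(\mathcal F)=\dim\Hom(\mathcal F,L^{-2N})$. This is subadditive in exact sequences. Since $\R_N(\fb^N)\subset\R_N(I_0^{(kN)})$ have the same rank, it suffices to bound $h(\R_N(\fb^N))$.

On the generic fiber, $\bigoplus_N H^0(\fa^N\otimes L^N)$ is a finite module over $\Sym U$. Hence $\R_N(\fa^N)\otimes L^N$ is generically generated by global sections after a fixed twist. So $h(\R_N(\fa^N))=0$ for $N\gg0$.

By Lemma \ref{sep} and Nakayama's lemma, $H^0(L^N)$ generates $p_{1*}(L_2^N\otimes\O/\fa^N)$. Therefore $\R_N(\fb^N)/\R_N(\fa^N)$ is filtered by the sheaves $p_{1*}(\G\otimes L_2^N)$, where
$$\G=\fp^{N-j}\fq^j/\fp^{N-j-1}\fq^{j+1},\qquad0\leq j<N,\qquad(\fp,\fq)=(\fb,\fc)\text{ or }(\fc,\fa).$$
Each $\G$ is a module over $\O/\fq$. A fixed filtration of $\O/\fq$ by ideals cuts $\G$ into a fixed number of \emph{pieces}, each a sheaf on an integral subvariety and a quotient of $\mathcal N\otimes\fp^{\otimes(N-j)}\otimes\fq^{\otimes j}$ with $\mathcal N$ fixed.

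Only pieces $\G'$ on base components $Z$ contribute to $h$. Their ranks add up to the length of $\G$ at the generic point of $Z$. By duality for the finite map $Z\to\wS$, the contribution of $\G'$ is at most the number of sections, on a resolution of $Z$, of a fixed twist of the dual of
\begin{equation}\label{piece}
\G'\otimes(L_2\otimes L_1^2)^N .
\end{equation}
Note that $\fa\otimes L_1\otimes L_2$ is generated by $\LL$ at the generic point of $Z$.

\smallskip
\emph{Step 4: components $Z\not\subset\Delta_T$.} Only $(\fp,\fq)=(\fc,\fa)$ occurs here. The ideal generated by $\fc$ on the graph of $z$ contains $\O_X(-k\sigma_T(z))$. So each unit of rank contributes at most the number of sections of a fixed twist of $(N-j)(k\sigma_T(z)-L_z)$. The sum of all the ranks is $O(N^2)+O_S(N)$, since $\fa$ has bounded colength. By (\ref{small}), the total contribution divided by $N^4$ has upper limit $o(d)$.

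\smallskip
\emph{Step 5: components $Z\subset\Delta_T$.} Choose $S'\to S$ mapping to $\widetilde T_0$, and put $B_X=9a\sum_{w\in\Delta_T(x)}w^*K_{S'/S}$. Then $H\cdot B_X=o(d)$ by Lemma \ref{negl}.

Over the local ring of a curve of $X$, apply Lemma \ref{desc} to the functions $f-f(\pi x)$, where $f$ is a local function on $T'$. They vanish on $\Delta_T(x)$. It follows that, for $z\in\Delta_T(x)$, the differentials at $z$ of the elements of $I$ span a sheaf containing $\pi^*\Omega_{T'}(-B_X)$ in codimension one.

For $z\notin\Delta_0(x)$, let $\tau(z)$ be the divisor cut by $I_0$ on the graph of $z$. The same argument with functions on $\widetilde T_0$ shows that $\tau(z)$ is at most $B_X$ plus the contact divisor of $x$ and $z$ as maps to $\widetilde T_0$. That contact divisor depends only on the class $\Delta_0(z)$. As in (\ref{hur}), its sum over all classes other than $\Delta_0(x)$ has $H$-degree $r(T_0,T)$. Therefore
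\begin{equation}\label{tau}
\sum_{z\in\Delta_T(x)\setminus\Delta_0(x)}\frac{(H\cdot\tau(z))^2}{H^2}\leq a_0\frac{r(T_0,T)^2}{H^2}+o(d).
\end{equation}

Let $\Gamma$ be the preimage, in a resolution of $Z$, of a general curve as in Lemma \ref{T}(2). By that lemma and the description of the differentials of $I$, the sheaf $\fq\otimes L_2\otimes L_1^2$, taken modulo torsion on $Z$, has $\mu_{\min}\geq0$ on $\Gamma$ for $\fq=\fa$ and $\fq=\fc$. Indeed, the spare factor $L_1$ absorbs the error $o(d)$. The same holds for $\fb$ if $Z\subset\Delta_0$. If $Z\not\subset\Delta_0$, then $\fb$ restricts to a rank one sheaf of degree at least $-k\,\tau(z)\cdot\Gamma$.

In characteristic zero $\mu_{\min}$ is additive in tensor products. So the twisted dual of (\ref{piece}) has $\mu_{\max}\leq\mu+O_S(1)$ on $\Gamma$. Here $\mu=(N-j)k\,\tau(z)\cdot\Gamma$ if $\fp=\fb$ and $Z\not\subset\Delta_0$, and $\mu=0$ otherwise. A bundle $\E$ of rank $e$ with this property satisfies
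$$h^0(\E)\leq\sum_{l\geq0}h^0(\E(-l\Gamma)|_\Gamma)\leq e\Big(\frac{\mu^2}{2\Gamma^2}+O_S(N)\Big).$$
The ranks are $O_S(N)$ for each $j$, so the pieces with $\mu=0$ contribute $O_S(N^3)$.

For $\fp=\fb$ and $Z\not\subset\Delta_0$, the ranks add up to the generic length of $\fc^j/\fc^{j+1}$. This is at most $k^2j+O_S(1)$, because $\fc\supset I^k$ has multiplicity at most $k^2$. These pieces contribute at most
$$\sum_{j<N}k^2j\cdot\frac{(N-j)^2k^2}{2}\sum_z\frac{(H\cdot\tau(z))^2}{H^2}+O_S(N^3).$$
Since $\sum_jj(N-j)^2=N^4/12+O(N^3)$, the proposition follows from (\ref{tau}).
\end{proof}

For a bounded quotient $T$ of degree $a$, put $v(T)=\lim a\vol(K_{T'})/d$. Let $v\in[0,1]$ be the infimum of $v(T)$ over all bounded quotients, including $S$ itself.

\section{The case $v=0$}\label{v0}

Let $\eta>0$, and choose $T$ with $v(T)<\eta$. Resolve the quotient map to $\pi\colon\wS\to T'$. Sections of $K_{\wS}\otimes\pi^*\Omega_{T'}$ give sections of $K\otimes\Omega_S$. By Riemann--Roch and Noether's formula,
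\begin{equation}\label{rr0}
\chi(K_{\wS}\otimes\pi^*\Omega_{T'})=2\chi+\tfrac12K_{\wS}\cdot\pi^*K_{T'}+\tfrac32aK_{T'}^2-12a\chi(\O_{T'}).
\end{equation}
By Lemma \ref{negl} we have $aK_{T'}\cdot H_T\leq K_{\wS}\cdot\pi^*H_T=O(d)$. So Lemma \ref{T}(1) gives $K_{\wS}\cdot\pi^*K_{T'}\geq-o(d)$ and $K_{T'}^2\geq-o(d)$.

Next, $a\chi(\O_{T'})\leq\eta d/2+o(d)$. If $T'$ is of general type, this is Noether's inequality. If $\kappa(T')\leq0$, then $\chi(\O_{T'})\leq2$. If $\kappa(T')=1$, the canonical class of the minimal model is numerically at least $\chi(\O_{T'})-2$ times a fiber. Its pull-back has $K$-degree at most $d$, and that of a fiber is at least $t$. Thus $\chi(\O_{T'})\leq2+d/t$.

Finally, $h^2(K_{\wS}\otimes\pi^*\Omega_{T'})=h^0(\pi^*T_{T'})$. Let $\G\subset\pi^*T_{T'}$ be the subsheaf generated by global sections. By Lemma \ref{T}(2), $\pi^*H_T\cdot c_1(\G)=o(d)$. As $c_1(\G)$ is effective and $\pi^*H_T-L$ is nef, also $L\cdot c_1(\G)=o(d)$. So no nonzero section vanishes on a general curve $C\in|L|$, and $h^0(\G)\leq h^0(\G|_C)\leq L\cdot c_1(\G)+2=o(d)$.

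By (\ref{rr0}), $h^2(T_S)\geq2\chi-6\eta d-o(d)$. Since $d\leq9\chi$ and $\eta$ is arbitrary, this proves Theorem \ref{main} when $v=0$.

\section{The case $v>0$}\label{v1}

Let $0<\eta<v$, and choose a bounded quotient $\pi_0\colon S\dashrightarrow T_0$ with $v(T_0)<v+\eta$.

\begin{lemma}\label{r}
For every bounded quotient $T$ with $\Delta_T\supset\Delta_0$, we have $r(T_0,T)^2/H^2\leq6\eta d/v+o(d)$.
\end{lemma}

\begin{proof}
Both $T_0$ and $T$ are of general type. Let $\Pi_0$ and $\Pi$ be the pull-backs to $X$ of the canonical classes of their minimal models. They are nef, and $\Pi\leq\Pi_0\leq K_x$. Put $G=\Pi_0-\Pi$. Lemma \ref{negl}, applied to the minimal model of $T_0$, gives $0\leq r(T_0,T)\leq H\cdot G+o(d)$.

Since $\Pi_0\cdot G\geq0$, we have $-G^2\leq\Pi\cdot G\leq\Pi_0^2-\Pi^2\leq\eta d$. Also $H\cdot\Pi=K_x\cdot\Pi\leq d$ and $\Pi^2\geq vd-o(d)$. Up to $o(d)$, we get $\|G\|_\Pi^2\leq3\eta d$ and $\|H\|_\Pi^2\leq2d/v$. Now use (\ref{hodge}) and $H^2\geq d$.
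\end{proof}

Let $R$ and $\Lambda$ be as in \S\ref{quot}, for $T_0$. Choose $S'\to S$ mapping to $T_0'$, and put
$$B=x_*\sum_{w\in\Delta_0(x)}w^*K_{S'/S}.$$
Let $R'$ be the part of $R$ whose components do not lie in $B$. Let $F\subset\Omega_S$ be the locally free subsheaf which equals $\Omega_S$ along the components of $B$, and $\pi_0^*\Omega_{T'_0}$ along all other curves. Then $\Omega_S(-R')\subset F$ and $c_1(F)=K-R'$.

By Lemma \ref{negl}, $K\cdot B$ and $\Lambda\cdot B$ are $o(d)$. The coefficients of $R$ are bounded, and $C^2\geq-3K\cdot C$ for every curve $C$. So (\ref{lambda}) gives
\begin{equation}\label{RB}
R'\cdot B\leq\Lambda\cdot B-(R-R')\cdot B\leq o(d).
\end{equation}
By (\ref{lambda}) and (\ref{hodge}), we also have $M\cdot R'=O(d)$ for every nef $M$ with $K\cdot M=O(d)$.

\begin{lemma}\label{tors}
Let $\CC$ be a torsion sheaf on $S$. Suppose that, outside a finite set, $\CC$ is killed by an effective divisor $G$ and $\CC(A)$ is generated by global sections. Then
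$$\chi(\CC)\geq-A\cdot c_1(\CC)-\tfrac12\big(1+K\cdot G/d\big)\,K\cdot c_1(\CC).$$
\end{lemma}

\begin{proof}
A subsheaf of finite colength of $\CC(A)$ is filtered by structure sheaves of subschemes. Their divisorial parts $G_l$ satisfy $G_l\leq G$ and $\sum G_l=c_1(\CC)$. Each has Euler characteristic at least $-(G_l^2+K\cdot G_l)/2$, and $G_l^2\leq(K\cdot G_l)^2/d$.
\end{proof}

\begin{proposition}\label{segre}
We have $c_1(F)^2-c_2(F)\geq-6\eta d/v-o(d)$.
\end{proposition}

\begin{proof}
Let $k$ be a constant, and take $T$ and $\wS$ from Proposition \ref{hom}. Put $\R_j=\R_N(I_0^{(j)})$ for $0\leq j\leq kN$. The bundle $\R_0$ is trivial, and $H^1(K_{\wS}\otimes L^{2N})=0$. So, by Serre duality,
$$\chi\big((\R_0/\R_{kN})\otimes K_{\wS}\otimes L^{2N}\big)\geq-\dim\Hom(\R_{kN},L^{-2N}).$$
The sheaves $\R_j/\R_{j+1}$ are torsion free. Let $\G_j$ be the reflexive hull of the direct image of $\R_j/\R_{j+1}$ on $S$. Dropping $R^1$ and taking reflexive hulls can only raise Euler characteristics. Hence
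\begin{equation}\label{low}
\sum_{j<kN}\chi(\G_j\otimes K\otimes L^{2N})\geq-\dim\Hom(\R_{kN},L^{-2N}).
\end{equation}

Let $\E_N$ be the reflexive hull of the direct image on $S$ of the line bundle $L_2^N$ on a resolution of $\Delta_0$. It has rank $a_0$, and after a fixed twist it is generated by global sections outside a finite set. In particular that twist has $c_2\geq0$. Moreover $c_1(\E_N)$ is $NM$ plus a fixed class, where $M$ is nef and $K\cdot M=O(d)$.

By Lemma \ref{sep}, $\G_j$ agrees in codimension one with $p_{1*}(I_0^{(j)}/I_0^{(j+1)}\otimes L_2^N)$. Derivatives in the first variable embed it in $\Sym^j\Omega_S\otimes\E_N$. Over the generic point of a curve not in $B$, the scheme $\Delta_0$ is the local complete intersection $S\times_{T_0'}S$, with conormal bundle $\pi_0^*\Omega_{T_0'}$. Therefore
$$\G_j\subset\Sym^jF\otimes\E_N .$$
Let $\CC_j$ be the cokernel. Apply Lemma \ref{desc} as in Step 5 above. It shows that, in codimension one, $\CC_j$ is killed by $cjB+B_0$, where $c$ is a constant and $B_0$ is a fixed divisor accounting for the conductor of $\Delta_0$. So $c_1(\CC_j)\leq a_0(j+1)(cjB+B_0)$.

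Let $\CC_j'\subset\CC_j$ be the image of $(\Sym^j\Omega_S)(-jR')\otimes\E_N$. Lemma \ref{tors} applies to it, with $A$ equal to $j(R'+2L)$ plus a fixed divisor. Since $R'$ and $B$ have no common component, (\ref{RB}) gives $\chi(\CC'_j)\geq-o(d)N^3-O_S(N^2)$. The quotient $\CC_j/\CC_j'$ is killed by $B_0$ in codimension one. Lemma \ref{tors}, with $A$ equal to $N$ times a fixed ample divisor, gives $\chi(\CC_j/\CC'_j)\geq-O_S(N^2)$. Twisting by $K\otimes L^{2N}$ only raises these numbers.

By Riemann--Roch for $\Sym^jF\otimes\E_N\otimes K\otimes L^{2N}$, the left side of (\ref{low}) is thus at most
$$N^4\Big(\frac{a_0k^4}{24}\big(c_1(F)^2-c_2(F)\big)+c'k^3d+o(d)\Big)+O_S(N^3),$$
where the constant $c'$ depends on $T_0$ but not on $k$. Let $N\to\infty$, and use Proposition \ref{hom} and Lemma \ref{r}. We obtain
$$\lim\frac{c_1(F)^2-c_2(F)}{d}\geq-\frac{6\eta}{v}-\frac{24c'}{a_0k}.$$
The sheaf $F$ does not depend on $k$, so we may let $k\to\infty$.
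\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Riemann--Roch gives
$$\chi(F\otimes K)=2\chi+\big(c_1(F)^2-c_2(F)\big)+\tfrac12(K-R')\cdot R' .$$
We have $(K-R')\cdot R'\geq(K-R)\cdot R'$. This is at least $-o(d)$, because by Lemma \ref{T}(1) the class $K-R$ becomes nef after adding $o(1)$ times a nef class of $K$-degree $O(d)$.

The divisor $c_1(F)\geq K-R$ is big, since $T_0$ is of general type. By Bogomolov's theorem \cite{Bog78}, $\Omega_S$ has no big invertible subsheaf. Hence
$$h^2(F\otimes K)=h^0(F^*)=h^0(F\otimes\det F^{-1})=0 .$$
By Proposition \ref{segre},
$$h^2(T_S)=h^0(\Omega_S\otimes K)\geq h^0(F\otimes K)\geq2\chi-6\eta d/v-o(d).$$
Since $d\leq9\chi$ and $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Lee--Park surfaces and examples}\label{ex}

\begin{lemma}\label{semi}
Let $(W\subset\W)\to(0\in\D)$ be a smoothing of a normal projective surface, with general fiber $S$. Then $h^2(W,T_W)\geq h^2(S,T_S)$.
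\end{lemma}

\begin{proof}
The reflexive hull of $\Omega_{\W/\D}\otimes\omega_{\W/\D}$ is flat over $\D$. Its restriction to $W$ is torsion free, so it embeds in $\mathcal Hom(T_W,\omega_W)$. Use semicontinuity and Serre duality.
\end{proof}

Thus the bound of Theorem \ref{main} also holds for every normal degeneration whose very general fiber satisfies its hypothesis.

\begin{proof}[Proof of Corollary \ref{cor}]
If $S$ has Picard number one, then $K_S\cdot C=(K_S^2\,C^2)^{1/2}\geq(K_S^2)^{1/2}$ for every curve $C$. So Theorem \ref{main} applies as soon as $K_S^2\geq t_0^2$, which gives (1).

Let $t_1$ be the number $t_0$ for $\epsilon=1$. The general fiber $S$ of a $\Q$-Gorenstein smoothing of a Lee--Park surface is minimal of general type, and $h^2(T_S)=0$ by Lemma \ref{semi}. As $\chi(\O_S)\geq1$, this gives (2). If the very general fiber has Picard number one, then $K^2<t_1^2$, and Noether's inequality bounds $\chi$. This is (3).
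\end{proof}

\begin{example} (The constant is optimal.) Let $Y$ be a K3 surface with an ample divisor $A$. Let $\pi\colon S\to Y$ be the double cover branched along a smooth curve $G\in|2mA|$. Then $K_S=m\pi^*A$, so every curve has canonical degree at least $m$, and $\chi(\O_S)=4+m^2A^2/2$. We have
$$\pi_*(\Omega_S\otimes K_S)=\Omega_Y(mA)\oplus\Omega_Y(\log G),$$
and the second summand has no sections. For $m\gg0$ we get $h^2(T_S)=m^2A^2-20=2\chi(\O_S)-28$.
\end{example}

\begin{example} (A hypothesis on curves is needed.) Let $S$ be the double cover of $\P^1\times\P^1$ branched along a smooth curve of bidegree $(6,2m)$, with $m\geq4$. It has a pencil of curves of genus two, and $\chi(\O_S)=2m-1$. The same decomposition gives
$$h^2(T_S)=h^0\big(\Omega_{\P^1\times\P^1}(1,m-2)\big)=2m-6=\chi(\O_S)-5 .$$
\end{example}

\end{document}
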